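# Stäckel transforms beyond separability: three coupling constants and cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to Stäckel and reciprocal transformations, the nondegenerate Liouville integrable systems with two degrees of freedom that depend linearly on three or more coupling constants. Neither separability nor polynomiality in the momenta is assumed. There are five types, and exactly one of them reduces to the seed class. Four types contain arbitrary functions. The fifth has exactly three coupling constants and lives on the variety of lines of a cubic fourfold. For this type Stäckel equivalence amounts to projective equivalence of the cubics.

## Introduction

The Stäckel transform, or coupling-constant metamorphosis [1, 2], exchanges a coupling constant of an integrable system with the value of one of its Hamiltonians. Błaszak and Sergyeyev [3] proved that on common level surfaces it acts as a reciprocal transformation of the times. They used this to reduce all $k$-hole Stäckel systems to the seed class.

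The reduction was later carried out by a single multiparameter transform [4]. Błaszak and Marciniak [5] divided Stäckel systems into classes whose members are related by one transform, and in [6] they treated general curves with $2n$ parameters. Non-diagonal analogues of Stäckel systems with quadratic integrals are studied in [7].

The reductions in [3–6] all start from given separation relations, although the transform itself needs only coupling constants. In the present paper we drop the separation relations, for two degrees of freedom. We find all nondegenerate systems with at least three linear couplings, and decide which of them reduce to the seed class. Those that do not include a 20-parameter collection of pairwise inequivalent systems, one for each smooth cubic fourfold. To the best of our knowledge this classification is new.

Some of its ingredients are classical. The variety of lines of a smooth cubic fourfold is symplectic [8], and the lines in a hyperplane form a Lagrangian surface [9]. The main step below is a local converse of these facts. Its last part follows Fubini's method for recognizing hypersurfaces of low degree; see [10, 11]. Planes and quadrics, which give two further types, also appear in the theory of varieties with many lines [12].

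## 1. Main results

Let $(M,\omega)$ be a connected holomorphic symplectic manifold of dimension four. Real-analytic systems are covered by complexification. We work near a generic point of $M$. Consider

$$H_i(\alpha)=\sum_{a=0}^m\alpha_aH_i^{(a)},\qquad i=1,2 .$$

Setting $\alpha_0=1$ gives the usual form with $m$ coupling constants. We call this pair a *family* if:

* $\{H_1(\alpha),H_2(\alpha)\}=0$ for all $\alpha$;
* $H_1(\alpha)$ and $H_2(\alpha)$ are functionally independent for generic $\alpha$;
* no $\alpha\ne0$ makes both of them constant.

Regard $H_1,H_2$ as maps to the dual $W$ of the space of $\alpha$'s. Put $H(s)=s_1H_1+s_2H_2$ and $V=\mathbb C^2\oplus W$. Each $x\in M$ determines a line in $\mathbb P(V)$, namely

$$\ell_x=\{(s,H(s)) : s\in\mathbb C^2\}.$$

Let $v=(\alpha,E)$ be the covector $(s,y)\mapsto y(\alpha)-s_1E_1-s_2E_2$. The *level equations* $H_i(\alpha)=E_i$ say that $v$ vanishes on $\ell_x$.

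Two families are *Stäckel equivalent* if their lines are identified by a linear isomorphism of the spaces $V$ and a local map preserving $\omega$ up to a constant factor. The transform of [3] interchanges two coordinates of $v$. Such interchanges generate $GL(V)$ together with the stabilizer of $W$, which only relabels the couplings and recombines the Hamiltonians.

Equivalent families satisfy $\tilde H_i-\tilde E_i=\sum_jC_{ij}(x)(H_j-E_j)$. As in [3, 4], their equations of motion on a common level are then related by the reciprocal transformation $dt_j=\sum_iC_{ij}\,d\tilde t_i$.

Let $\rho$ be the number of functionally independent functions $H_i^{(a)}$. Let $r$ be the rank of $\alpha\mapsto(dH_1(\alpha),dH_2(\alpha))$ at a generic point. We shall see that $r\le4$ when $\rho=4$. A family is *nondegenerate* if $\rho=r=4$, which requires $m\ge3$.

A nonconstant function $u$ is a *Riemann invariant* if the vectors $\{u,H_1\},\{u,H_2\}\in W$ are linearly dependent at every point. Equivalently, the flows obey $s_1u_{t_1}+s_2u_{t_2}=0$ with $s(x)\neq0$ independent of the couplings. All these notions are invariant under Stäckel equivalence.

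Now let $m=3$ and let $f(s,y)$ be a cubic form on $V=\mathbb C^6$. Along a line $y=H(s)$ contained in $f=0$, write

$$\partial_yf(s,H(s))=Z(s)=s_2^2z^1-s_1s_2z^2+s_1^2z^3,\qquad z^j\in W^*. \tag{1}$$

Let $M_f$ consist of those lines for which $z^1,z^2,z^3$ are independent. These are the lines of the first type [13]. Complete the $z^j$ by $z^0$ to a unimodular basis and put

$$\omega_f=z^0(dH_1)\wedge z^1(dH_1)+z^0(dH_2)\wedge z^3(dH_2).$$

In Section 4 we check that $H_1,H_2$ form a nondegenerate family on $(M_f,\omega_f)$. We call it the *cubic family* of $f$.

**Proposition 1.** *Near a generic point, a nondegenerate family belongs to exactly one of the five types below. In the level equations, $\psi_i,g,g_k,c,\beta,b$ depend linearly on $v=(\alpha,E)$ and are otherwise arbitrary. The coordinates $(\lambda,\mu)$ and $(q,p)$ are canonical, up to a constant factor in $\omega$.*

**(S)** *Separable families:* $\ \psi_1(\lambda_1,\mu_1)=0,\ \ \psi_2(\lambda_2,\mu_2)=0$.

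**(J)** *Confluent families:* $\ g_0(q)=0,\ \ g_1(q)+p_1\partial_2g_0-p_2\partial_1g_0=0$.

**(P)** *Lines in a two-parameter family of planes, with one of five normal forms:*

1. $e^{p_1}=g_1(q_1)/g_3(q_1+q_2),\quad e^{p_2}=g_2(q_2)/g_3(q_1+q_2)$;
2. $e^{p_1}=g_1(q_1)/g_2(q_2),\quad p_2=\big(g_3(q_2)-q_1g_2'(q_2)\big)/g_2(q_2)$;
3. $g_0p_1=g_1+q_1g_0',\quad g_0\,(p_2+\tfrac12p_1^2)=g_2+q_1g_1'+\tfrac12q_1^2g_0''$, *where* $g_k=g_k(q_2)$;
4. $c\,p_i=\partial_ig(q)$, *where $c$ does not depend on the point;*
5. $g(q)\,p_i=\partial_ig(q)$.

**(Q)** *Lines on a pencil of quadrics. Here $Q_0,Q_1$ are quadratic forms in $(z,t)\in\mathbb C^4\oplus\mathbb C$, not proportional on $t=0$. A point of $M$ is a number $u$ together with a line $\langle(z,0),(z',1)\rangle$ on the smooth quadric $Q_1=uQ_0$. Setting $t'=ut$ places this line on the cubic $f=tQ_1-t'Q_0$, and $\omega$ is a constant multiple of $\omega_f$. The level equations are*

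$$\beta(z)=0,\qquad \beta(z')+b(u)=0,\qquad \beta\in(\mathbb C^4)^* .$$

**(C)** *$m=3$, there is no Riemann invariant, and the family is an open piece of the cubic family of an irreducible cubic fourfold.*

*Conversely, the equations in (S), (J), (P), (Q) define commuting Hamiltonians whenever they can be solved for $E_1,E_2$.*

The next result needs no nondegeneracy assumption.

**Proposition 2.** *A family with $m\ge3$ either has a Riemann invariant or is of type (C). In particular, every family with $m\ge4$ has a Riemann invariant.*

Say that a family *reduces to the seed class* if, possibly after adding more couplings, it is Stäckel equivalent to a family with separation relations $H_1\lambda_i+H_2=\psi_i(\lambda_i,\mu_i;\alpha)$.

**Corollary 1.** *A nondegenerate family reduces to the seed class if and only if, at a generic point $x$, the map $dH(s):T_xM\to W$ has rank two for two independent vectors $s$. This happens exactly for type (S).*

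**Corollary 2.** *A family of type (C) admits no further linear coupling constant. Every smooth cubic fourfold gives a family of type (C), so the bound $m\geq4$ in Proposition 2 is sharp. Two cubic families have equivalent open pieces only if the cubics are projectively equivalent, and a projective equivalence of the cubics induces a Stäckel equivalence. Hence smooth cubics give $56-36=20$ moduli of families that do not reduce to the seed class.*

We do not classify families with $m\le2$ or with more degrees of freedom. For degenerate families we prove only Proposition 2.

## 2. Normal forms at a point

Identify $W$ with the subspace $s=0$ of $V$. Let $O_x\subset W$ be spanned by the images of $dH_1$ and $dH_2$, so that $\dim O_x=r$.

**Proposition 3.** *Let $\rho=4$. Then one of the following holds. In the first two cases $F_1,F_2$ is a basis of $\ell_x$, the $G_j$ are independent modulo $\ell_x$, and congruences are modulo $\ell_x$.*

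**(I)** $dF_1\equiv a_1G_1+b_1G_2,\ \ dF_2\equiv a_2G_3+b_2G_4$, *and* $\omega=a_1\wedge b_1+a_2\wedge b_2$.

**(II)** $dF_1\equiv aG_1+bG_2,\ \ dF_2\equiv a'G_1+b'G_2+aG_3+bG_4$, *where $a,b,a',b'$ is a coframe.*

**(III)** *There are vectors $e_0,\dots,e_3$ spanning $O_x$ such that*

$$dH_1=\varphi_1e_0+\theta_1e_1+\theta_2e_2,\qquad dH_2=\varphi_2e_0+\theta_1e_2+\theta_2e_3,\qquad \omega=\varphi_1\wedge\theta_1+\varphi_2\wedge\theta_2. \tag{2}$$

*Proof.* For generic $\alpha$ the plane $L_\alpha=\langle dH_1(\alpha),dH_2(\alpha)\rangle$ is Lagrangian. Planes that meet pairwise in lines either lie in a 3-space or share a line. Lagrangian planes sharing a line lie in its skew-orthogonal 3-space. Since $\rho=4$, some two planes $L_\alpha,L_{\alpha'}$ are therefore transversal.

Put $\theta(s)=dH(s)(\alpha)$ and $\varphi(s)=dH(s)(\alpha')$, and let $\langle s,s'\rangle$ be the Poisson pairing of $\theta(s)$ with $\varphi(s')$. This form is nondegenerate, and polarizing $\{H_1,H_2\}=0$ shows that it is symmetric. For any $\alpha''$ write

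$$dH(s)(\alpha'')=\theta(Bs)+\varphi(Cs).$$

Polarization with $\alpha$ and $\alpha'$ shows that $C$ and $B$ are self-adjoint. The involution condition for $\alpha''$ itself then gives $BC=CB$.

Thus the traceless parts of $B$ and $C$ are linearly dependent. They lie in the two-dimensional space of traceless self-adjoint operators, so their pairs form a linear space of $2\times2$ matrices of rank at most one. Such a space has a common kernel or a common image, which leaves two possibilities.

In the first, $C$ is always scalar after $\alpha,\alpha'$ are replaced by suitable combinations. This is (2), with $e_0$ the scalar and $e_1,e_2,e_3$ the entries of the symmetric form $\langle Bs,s'\rangle$.

In the second, $B$ and $C$ range independently over $\langle1,B_0\rangle$ for a fixed traceless $B_0\ne0$. An eigenbasis of $B_0$ gives (I), and a Jordan basis gives (II). ∎

In case (III) let $D$ be the Lagrangian distribution $\theta_1=\theta_2=0$. If $u$ is a first integral of $D$, then its Hamiltonian vector field $X_u$ lies in $D$, so $u$ is a Riemann invariant. For $r=4$, (2) shows that there are no other Riemann invariants.

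Put $\nu_j=de_j \bmod O_x$. Differentiating (2) gives

$$\varphi_1\wedge\nu_0+\theta_1\wedge\nu_1+\theta_2\wedge\nu_2=0,\qquad \varphi_2\wedge\nu_0+\theta_1\wedge\nu_2+\theta_2\wedge\nu_3=0 .$$

Comparing the terms that contain $\varphi_1$ or $\varphi_2$, we find that $\nu_0=0$ and that $\nu_1,\nu_2,\nu_3$ vanish on $D$. So $O_x$ is constant along $D$.

If $m+1>r$, then $O_x$ is not constant on $M$, since otherwise an $\alpha\neq0$ annihilating it would make both Hamiltonians constant. A nonconstant coordinate of the map $x\mapsto O_x$ is then a first integral of $D$. We have proved:

$$\text{in case (III), if } m+1>r, \text{ there is a Riemann invariant.} \tag{3}$$

Families with $\rho<4$ also have Riemann invariants. If $\rho=2$, all the $H_i^{(a)}$ commute, and any nonconstant one will do.

If $\rho=3$, the planes $L_\alpha$ span a 3-space, and each contains its skew-orthogonal line $\langle\theta\rangle$. Modulo $\theta$, the maps $s\mapsto dH(s)(\alpha)$ have rank at most one and no common image. So they have a common kernel $s\neq0$, and $dH(s)$ is $\theta$ times a vector. Any nonconstant solution of $\theta(X_u)=0$ is a Riemann invariant.

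## 3. Separable and confluent families

In cases (I) and (II), let $\eta$ be the coefficient of $F_2$ in $dF_1$.

Consider (I). Modulo $\ell_x$ and the forms $a_1,b_1$, the identity $d^2F_1=0$ reads

$$da_1\,G_1+db_1\,G_2-\eta\wedge(a_2G_3+b_2G_4)\equiv0 .$$

Hence the system $a_1=b_1=0$ is integrable and $\eta$ vanishes on its leaves. So the point $[F_1]$ is constant on the leaves. The same holds for $a_2,b_2,F_2$.

Thus $M$ is locally a product of two surfaces. Since $d\omega=0$, each form $a_i\wedge b_i$ is pulled back from its own factor. Darboux coordinates on the factors give (S), with $\psi_i=v(F_i)$.

Consider (II), and put $\Lambda=\langle F_1,F_2,G_1,G_2\rangle$. Modulo $\ell_x,a,b$, the identity $d^2F_1=0$ gives

$$da\equiv\eta\wedge a',\qquad db\equiv\eta\wedge b' .$$

Modulo $\Lambda$ alone it gives $a\wedge(dG_1-\eta G_3)+b\wedge(dG_2-\eta G_4)\equiv0$. By Cartan's lemma, $dG_1\equiv\eta G_3$ and $dG_2\equiv\eta G_4$ modulo $\Lambda,a,b$. Substituting into $d^2F_2=0$, we get

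$$da\equiv a'\wedge\eta,\qquad db\equiv b'\wedge\eta .$$

Therefore $\eta,da,db$ all vanish modulo $a,b$, and $[F_1]$ and $\Lambda$ are constant on the leaves of $a=b=0$. With coordinates $q_1,q_2$ on the leaf space we may take

$$F_1=F(q),\qquad F_2=K(q)+w_1\partial_2F-w_2\partial_1F,$$

and $(q,w)$ are coordinates on $M$.

Since $r=4$, the covectors $\sum x_idq_i$ and $x_2dw_1-x_1dw_2+\sum y_idq_i$ are in involution for all numbers $x_i,y_i$. This forces

$$\omega=\kappa\sum dw_i\wedge dq_i+\kappa'\,dq_1\wedge dq_2 .$$

Closedness gives $\kappa=\kappa(q)$, and a change of $q$ makes $\kappa=1$. Then $\kappa'=\kappa'(q)$, and a shift of $w$, absorbed into $K$, removes it. This is (J).

Conversely, the two left-hand sides commute in both (S) and (J). Riemann invariants are $\lambda_1$ and $q_1$, respectively.

## 4. Osculating cubics

In Sections 4–6 the family is nondegenerate and has the form (2). The tangent planes to its levels include all planes $\varphi=B\theta$ with $B$ symmetric. A 2-form vanishing on all of these is proportional to $\omega$, and proportional symplectic forms in dimension four differ by a constant factor. Hence

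$$\text{the lines }\ell_x\text{ determine }\omega\text{ up to a constant factor.} \tag{4}$$

Let $X_1,X_2$ be the basis of $D$ dual to $\varphi_1,\varphi_2$. For $s\ne0$ the map $dH(s)$ has rank three, with kernel spanned by $\xi(s)=s_2X_1-s_1X_2$. In the chart $s=(1,\sigma)$, the map

$$\pi(x,\sigma)=(\sigma,H_1+\sigma H_2)$$

is therefore locally a submersion onto a four-dimensional manifold $Y$. The directions $\pi_*\partial_\sigma$ of the lines through $w\in Y$ trace a curve $\Gamma_w\subset\mathbb P(T_wY)$.

Put $X_3=[X_1,X_2]$. Since $\xi(X\pi)=[\xi,X]\pi$, this curve and its first three derivatives are, up to sign, the images of

$$\partial_\sigma,\qquad X_1,\qquad X_3,\qquad \sigma[X_1,X_3]-[X_2,X_3].$$

A first integral of $D$ descends to $Y$ and is constant on the lines. By the Frobenius theorem there are three cases at generic points:

* **(P)** $D$ is integrable.
* **(Q)** $D$ is not integrable but has a first integral. Then $\Gamma_w$ is a plane curve other than a line.
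* **(C)** $D$ has no first integral. Then $\Gamma_w$ lies in no plane, and $m=3$ by (3).

For the rest of this section let $m=3$. Rescale $e_0$ by $\kappa$ and $e_1,e_2,e_3$ by $\kappa^{-1}$ so that the basis becomes unimodular. Let $z^0,\dots,z^3$ be the dual basis, and define $Z(s)$ by the right-hand side of (1). It spans the annihilator of the image of $dH(s)$.

**Proposition 4.** *Assume (2), but not that $\omega$ is closed. Then $d\omega=0$ if and only if*

$$dZ(s)=h(s)(dH(s),\cdot\,), \tag{5}$$

*where $h(s)=s_1h_1+s_2h_2$ and $h_1,h_2$ are symmetric bilinear forms on $W$ depending on $x$.*

*Proof.* At a fixed point, let $\mathcal B$ be the space of $W^*$-valued covectors

$$B(s)=s_2^2\beta^1-s_1s_2\beta^2+s_1^2\beta^3\qquad\text{such that}\qquad\langle B(s)\wedge dH(s)\rangle=0 .$$

Differentiating $Z(s)(dH(s))=0$ shows that $dZ\in\mathcal B$. The space $\mathcal B$ also contains $h(s)(dH(s),\cdot)$ and $\lambda Z(s)$, for every $h$ and every covector $\lambda$.

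We have $\varphi_i=z^0(dH_i)$, $\theta_1=z^1(dH_1)$ and $\theta_2=z^3(dH_2)$. Unimodularity gives $\sum_{j=0}^3dz^j(e_j)=0$. It follows that $d\omega=L(dZ)$, where

$$L(B)=-\sum_{j=1}^3\beta^j(e_j)\wedge\omega-\varphi_1\wedge\langle\beta^1\wedge dH_1\rangle-\varphi_2\wedge\langle\beta^3\wedge dH_2\rangle .$$

Directly, $L(\lambda Z)=-2\lambda\wedge\omega$.

Now take $B=h(dH,\cdot)$ with $h_2=0$, and put $k_{ij}=h_1(e_i,e_j)$. Then $\beta^1=0$, $\beta^2=-h_1(dH_2,\cdot)$ and $\beta^3=h_1(dH_1,\cdot)$. Hence

$$\sum\beta^j(e_j)=k_{03}\varphi_1-k_{02}\varphi_2+(k_{13}-k_{22})\theta_1,$$

$$\varphi_2\wedge\langle\beta^3\wedge dH_2\rangle=\varphi_2\wedge\big(k_{02}\,\varphi_1\wedge\theta_1+k_{03}\,\varphi_1\wedge\theta_2+(k_{13}-k_{22})\,\theta_1\wedge\theta_2\big).$$

The two contributions to $L$ cancel. By the symmetry $1\leftrightarrow2$, we get $L(h(dH,\cdot))=0$ for every $h$.

If $h(dH,\cdot)=0$, then $h(s)=a(s)Z(s)^2$ with $a$ holomorphic and homogeneous of degree $-3$ on $\mathbb C^2\setminus0$, so $h=0$. The elements $h(dH,\cdot)+\lambda Z$ therefore form a subspace of $\mathcal B$ of dimension $20+4=24$.

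It remains to show that $\dim\mathcal B\le24$. For $B\in\mathcal B$, contraction with $\xi(s)$ gives $B(s)(\xi(s))=a(s)Z(s)$ with $a$ linear. The condition $a=0$ defines a subspace of codimension at most two.

On this subspace $B(s)$ factors through $dH(s)$. It is then given by a symmetric form on $W$ that is defined modulo $Z(s)^2$. In other words, it is a section over $\mathbb P^1$ of

$$\big(S^2W^*\otimes\mathcal O(1)\big)\big/\mathcal O(-3).$$

Such sections form a space of dimension $20+\dim H^1(\mathcal O(-3))=22$. Thus $\dim\mathcal B\le24$.

Consequently $dZ=h(dH,\cdot)+\lambda Z$ and $d\omega=-2\lambda\wedge\omega$, which proves the claim. ∎

We can now justify the definition of a cubic family. On $M_f$ the linearized equation $Z(s)(dH(s))=0$ consists of four independent conditions, and these are exactly the first two formulas in (2). So $M_f$ is smooth of dimension four, and $\omega_f$ is the form in (2). It does not depend on the choice of $z^0$.

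Equation (5) holds with $h=\partial_y^2f$, so $\omega_f$ is closed. Finally, (2) gives $\{H_1(\alpha),H_2(\alpha)\}=0$.

Return to an arbitrary family of the form (2) with $m=3$. Differentiating (5) and contracting with $\xi(s)$ gives $\xi(s)h(s)=a(s)Z(s)^2$, with $a$ of degree $-2$. Hence $\xi(s)h(s)=0$.

Attach to each $x$ the cubic form

$$f_x(s,y)=Z(s)(\delta)+\tfrac12h(s)(\delta,\delta),\qquad \delta=y-H(s).$$

By (5), its differential with respect to $x$ is $\tfrac12dh(s)(\delta,\delta)$. This vanishes to second order along $\ell_x$. Its value on $\xi(s)$ vanishes to third order at the point $(s,H(s))$. So the 2-jet of $f_x$ at $w=\pi(x,\sigma)$ depends only on $w$.

Choose a holomorphic map $w\mapsto x(w)$, defined near $Y$ in the affine chart $\mathbb C^5$, such that $x(w)$ comes from the fibre $\pi^{-1}(w)$ when $w\in Y$. Put $\Phi(w)=f_{x(w)}(w)$. For $w\in Y$, the second-order vanishing gives $\Phi(w')-f_{x(w)}(w')=O(|w'-w|^3)$. Thus

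$$\Phi \text{ is a local equation of } Y,\ \text{ and }\ \Phi-f_x \text{ vanishes to third order along } \ell_x \text{ for every } x. \tag{6}$$

## 5. Families without Riemann invariants

Suppose that $\Gamma_w$ lies in no plane. We show that $Y$ is contained in a cubic.

Let $\tau$ be the direction of a line $\ell_x$ through $w$. Differentiate (6) twice along $\tau$. Since $f_x$ is a cubic, we get $d^4\Phi(w)(\tau,\tau,\cdot,\cdot)=0$. So the quartic form $d^4\Phi(w)$ has multiplicity at least three along $\Gamma_w$.

A form of degree $d$ with multiplicity greater than $d/2$ along a curve vanishes on all its secants. The secants of a nonplanar curve in $\mathbb P^3$ fill an open set, because two generic tangent lines are skew. Hence $d^4\Phi(w)$ vanishes on $T_wY$ and is divisible by $d\Phi(w)$.

The quotient is a cubic form that is singular along $\Gamma_w$, so the same argument applies to it. Therefore

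$$d^4\Phi(w)\ \text{ is divisible by }\ d\Phi(w)^2. \tag{7}$$

Let $T_w$ be the Taylor polynomial of $\Phi$ of degree three at $w$, and let $n_w(w')=d\Phi(w)(w'-w)$. Regard $T$ and $n$ as functions on $Y$ with values in polynomials in $w'$. For $\zeta\in T_wY$ we have

$$dT(\zeta)=\tfrac16d^4\Phi(w)(\zeta,w'-w,w'-w,w'-w),\qquad dn(\zeta)=d^2\Phi(w)(\zeta,w'-w).$$

By (7), $dT=n^2\gamma$, where $\gamma$ is a 1-form on $Y$ with values in linear forms in $w'-w$.

Modulo $n$, the form $dn$ is the second fundamental form of $Y$. It is nonzero because $[Z(s)]$ varies along each line. It vanishes on the nonplanar curve $\Gamma_w$, so its rank is at least two.

The identity $d^2T=0$ gives

$$dn(\zeta)\,\gamma(\zeta')\equiv dn(\zeta')\,\gamma(\zeta)\pmod n .$$

Unique factorization and the rank bound now imply $\gamma=\kappa\,dn+\chi n$, with a function $\kappa$ and a scalar 1-form $\chi$. Hence

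$$d\big(T-\tfrac13\kappa n^3\big)=\chi'n^3,\qquad \chi'=\chi-\tfrac13d\kappa .$$

Differentiating once more gives $\chi'\wedge dn\equiv0\pmod n$. By the rank bound, $\chi'=0$.

So the polynomial $f=T-\frac13\kappa n^3$ does not depend on $w$. It vanishes on $Y$, and $df=d\Phi$ there. Its homogenization is a cubic form that satisfies (1) along every line $\ell_x$.

This cubic is irreducible. Otherwise $df$ would vanish at some point of $\ell_x$, whereas $Z(s)\ne0$ for $s\neq0$. Thus $M$ is an open piece of $M_f$ and $\omega=\omega_f$. This is type (C).

## 6. Planes and quadrics

### Planes

Let $D$ be integrable. On a leaf we have $dH_i=\varphi_ie_0$, so $\varphi_i\wedge de_0\equiv0$ modulo $e_0$ for $i=1,2$. Hence the 3-space $\Pi=\ell_x+\mathbb Ce_0$ depends only on the leaf.

Choose canonical coordinates $(q,p)$ in which the leaves are $q=\mathrm{const}$. A leaf is an open set of lines $\ker a\subset\Pi_q$, where $a\in\Pi_q^*$. So $p=P(q,a)$, with $P$ homogeneous of degree zero in $a$.

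Put $\gamma_v(q)=v|_{\Pi_q}$. The level of $v$ is the graph of the 1-form $\sum P_i(q,\gamma_v(q))\,dq_i$, which must therefore be closed. We take $v$ near a fixed $v_0$ with $\gamma_{v_0}\neq0$ whose level passes through the base point.

The 1-jets of the sections $\gamma_v$ at $q$ form a space of dimension $\dim(\ell_x+O_x)=6$. Those with $\gamma_v(q)=0$ form a 3-dimensional subspace. Adding one of them to a given section preserves closedness. This imposes three independent linear conditions on $d_aP\in\operatorname{Hom}(\Pi_q^*,\mathbb C^2)$, and the conditions do not depend on $a$. So $d_aP$ stays in a fixed 3-dimensional space $\mathcal R_q$.

We use this to make $\Pi_q^*$ an algebra. Let $P',P'',P'''$ be the derivatives in $a$ at $\mathbf 1:=\gamma_{v_0}(q)$. Euler's identities give

$$\ker P'=\mathbb C\mathbf 1,\qquad P''(\mathbf 1,\cdot)=-P',\qquad P'''(\mathbf 1,\cdot,\cdot)=-2P'' .$$

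So $b\mapsto P''(b,\cdot)$ is injective, and hence is an isomorphism onto $\mathcal R_q$. Define a product by

$$P'''(b,c,\cdot)=-2P''(bc,\cdot).$$

It is commutative with unit $\mathbf 1$. The multiplication operators are self-adjoint for $P''$, and $P''(b,c)=-P'(bc)$.

It follows that $P'((bc)d)$ is totally symmetric. So the commutator of two multiplication operators has the form $d\mapsto\lambda(d)\mathbf 1$. This commutator is skew for $P''$, which gives $\lambda(d)P'(d)=0$ for all $d$. Thus $\lambda=0$, and the product is associative.

The elements of $\mathcal R_q$ that annihilate $a$ are the multiples of $P'(a^{-1}\,\cdot\,)$. So $d_aP=\kappa\,d_aP'(\log a)$. Closedness of both components shows that $\kappa$ is independent of $a$, and hence equals $1$.

Shift $p$ by the closed form $\sum P_i(q,\mathbf 1)\,dq_i$. The level equations become

$$\sum p_i\,dq_i=j(\log\gamma_v),$$

where $j=P'$ identifies $\Pi_q^*/\mathbb C\mathbf 1$ with the cotangent space at $q$.

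There are four commutative unital algebras of dimension three, and near a generic $q$ the type is constant. We expand $d\,j(\log\gamma_v)=0$ as a function of $v$ in each case.

In a standard basis, the components $\gamma_k$ of $\gamma_v$ are independent linear forms in $v$. Their $q$-derivatives vanish at $v_0$. So a combination of these derivatives is zero if it is divisible by a component that equals $1$ at $v_0$.

*The algebra $\mathbb C^3$.* Here $j(\log\gamma)=\sum\log\gamma_k\,\eta_k$ with $\sum\eta_k=0$. The logarithmic terms give $d\eta_k=0$, and the poles then give $d\gamma_k\wedge\eta_k=0$. Taking $\eta_1=dq_1$ and $\eta_2=dq_2$ yields form 1.

*The algebra $\mathbb C\oplus\mathbb C[\varepsilon]/\varepsilon^2$.* For $\gamma=(\gamma_1,\gamma_2+\gamma_3\varepsilon)$ we have

$$j(\log\gamma)=\log(\gamma_1/\gamma_2)\,\eta_1+(\gamma_3/\gamma_2)\,\eta_2 .$$

The logarithm gives $\eta_1=dq_1$, and rescaling $\varepsilon$ gives $\eta_2=dq_2$. The poles give $\partial_2\gamma_1=0$, $\partial_1\gamma_2=0$ and $\partial_1\gamma_3=-\partial_2\gamma_2$. This is form 2.

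*The algebra $\mathbb C[\varepsilon]/\varepsilon^3$.* A substitution $\varepsilon\mapsto\kappa\varepsilon+\kappa'\varepsilon^2$ makes $j(\varepsilon)=dq_1$ and $j(\varepsilon^2)=dq_2$. Then $p_1=\gamma_1/\gamma_0$ and $p_2=\gamma_2/\gamma_0-p_1^2/2$. The poles of orders three, two and one give, in turn,

$$\partial_1\gamma_0=0,\qquad \partial_1\gamma_1=\partial_2\gamma_0,\qquad \partial_1\gamma_2=\partial_2\gamma_1 .$$

This is form 3.

*The algebra $\mathbb C[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$.* Here $j(\log\gamma)=\eta/\gamma_0$, where $\eta=j(\gamma)$. Closedness reads $d\gamma_0\wedge\eta=\gamma_0\,d\eta$. Reducing modulo $\gamma_0$ and evaluating at $v_0$ gives $d\gamma_0=\kappa(q)\eta$.

Then $d\eta=0$, and so $d\kappa\wedge\eta=0$ for all $v$. Thus $\kappa$ is constant. The case $\kappa=0$ is form 4. The case $\kappa\ne0$ is form 5 after rescaling $\omega$.

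Conversely, in each of the five forms $\sum p_i\,dq_i$ is closed on every level.

### Quadrics

Let $D$ be nonintegrable with first integral $u$. Consider the threefold $Y_u\subset Y$ on which $u$ is constant. By (2), its tangent space varies along each line, so its second fundamental form is nonzero. Every conic of this form contains $\Gamma_w$, which is not a line. So the form is spanned by a single nondegenerate conic.

We use two classical facts about germs of dimension at least two [10, Ch. 3].

* If the second fundamental form is spanned by one nondegenerate quadric, the germ is a hypersurface in its linear span.
* If, moreover, the cubic Fubini form is divisible by that quadric, the germ is a piece of a quadric.

The cubic form vanishes on $\Gamma_w$, so both facts apply. Hence $Y_u$ is a piece of a smooth quadric in $\mathbb P(\Lambda_u)$, where $\dim\Lambda_u=5$.

First let $m=3$. Write $Y_u$ as $a_u=R_u=0$, with $a_u$ linear and $R_u$ quadratic, and denote $u$-derivatives by dots. The hyperplane $a_u=0$ moves, since the lines span $V$. Solve $a_u(w)=0$ for $u=u(w)$ and put

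$$\Psi(w)=(\dot a_uR_u)(w)\big|_{u=u(w)} .$$

This is another equation of $Y$, homogeneous of degree three. Along $\ell_x$ we have $d\Psi=\dot a\,dR-\dot R\,da$, which is quadratic in $s$.

The covector $df_x$ is also quadratic in $s$, is conormal to $Y$, and vanishes nowhere on $\ell_x$. So the ratio of $d\Psi$ to $df_x$ is constant on $\ell_x$. By (6) this ratio is a function on $Y$. Hence it is constant along $D$ and depends only on $u$.

Rescale $R_u$ so that the ratio is $1$. Then $\Phi=\Psi+k\Psi^2$ for some local function $k$, and $\dot R\ne0$ at the point $z_x=\ell_x\cap\{\dot a=0\}$.

Take $\ell_x\subset Y_0$ and evaluate $a,R$ and their derivatives at $u=0$. Then

$$u(w)=-a/\dot a-a^2\ddot a/(2\dot a^3)+O(a^3).$$

Substitute this into $\Psi+k\Psi^2$ and use (6). The cubic $f_x-\dot aR+a\dot R$ vanishes to second order on $\ell_x$, with leading term

$$k(\dot a\,dR-\dot R\,da)^2-\frac{\ddot a}{\dot a}\,da\,dR+\frac{\ddot a\dot R+\dot a\ddot R}{2\dot a^2}\,da^2 .$$

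The quadric is smooth, so $da$ and $dR$ are independent along the whole projective line. The coefficients of $dR^2$, $da\,dR$ and $da^2$ are therefore binary forms of degrees $-1$, $0$ and $1$. Thus $k=0$ and $\ddot a(z_x)=0$.

The points $z_x$ fill an open part of the irreducible quadric surface $a=\dot a=R=0$. Hence $\ddot a\in\langle a,\dot a\rangle$, and the hyperplanes $a_u=0$ form a pencil with a fixed axis $\mathbb P(\Lambda')\cong\mathbb P^3$.

Reparametrize so that $\ddot a=0$, and repeat the computation. The last coefficient gives $\ddot R(z_x)=0$, so $\ddot R$ is proportional to $R$ on $\Lambda'$. Since $\dot R(z_x)\neq0$, the quadrics $R_u|_{\Lambda'}$ move in a pencil.

Now let $m$ be arbitrary. The 6-space $\ell_x+O_x$ depends only on $u$, and it contains $\Lambda_u$ and its derivative. Let $\Lambda'_u\subset\Lambda_u$ be the 4-space of vectors whose $u$-derivative stays in $\Lambda_u$.

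Restricting $\alpha$ to a generic four-dimensional subspace projects $\ell_x+O_x$ isomorphically onto $\mathbb C^6$. This projection sends $\Lambda'_u$ to the fixed axis just found. The derivative of $\Lambda'_u$ lies in $\Lambda_u$, where the projection is injective. So $\Lambda'_u=\Lambda'$ is constant, and the quadrics on it again form a pencil.

Use the parameter of this pencil as $u$, and write $\Lambda_u=\Lambda'\oplus\mathbb C\,\mathbf b(u)$. Then

$$R_u(z+t\mathbf b)=Q_1(z)-uQ_0(z)+2t\,l_u(z)+c_ut^2 .$$

We may rescale $\mathbf b(u)$ and shift it by vectors of $\Lambda'$. If $Q_1-uQ_0$ has rank four, this makes $l_u=0$ and $c_u=1$. If it has rank three, this makes $c_u=0$ and turns $l_u$ into any fixed form that is nonzero on the vertex. Absorbing these terms into $Q_1$ gives the level equations (Q), with $\beta=v|_{\Lambda'}$ and $b=v(\mathbf b)$.

When $b$ is a general affine function of $u$, these are the level equations of the cubic family of $f=tQ_1-t'Q_0$. Its generic lines are of the first type, because along them

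$$df=t\,d(Q_1-uQ_0)-Q_0\,(dt'-u\,dt).$$

The tangent plane to a level at a given point depends only on $\beta$, $b(u)$ and $b'(u)$. So the levels are Lagrangian for $\omega_f$ for every $b$. By (4), $\omega$ is a constant multiple of $\omega_f$.

## 7. Reduction to the seed class

*Proof of Propositions 1 and 2.* Sections 2–6 give the normal forms and their converses. The number of directions $s$ with $\operatorname{rank}dH(s)=2$ is two for (S), one for (J), and zero otherwise. The types (P), (Q), (C) have two, one and zero independent Riemann invariants, respectively. So the five types are distinct.

For $m\ge3$, a degenerate family has either $\rho<4$, or the form (III) with $r<4$. In both cases it has a Riemann invariant by Section 2. ∎

*Proof of Corollary 1.* For type (S) we use the device of [4, 5]. Add the terms $b_1\lambda_i+b_2$ to the two relations, discard any redundant couplings, and take $-b_1,-b_2$ as the new energies. This gives seed-class relations.

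Conversely, a seed-class family has two directions $s$ with $\operatorname{rank}dH(s)\le2$. This property survives Stäckel equivalence and the removal of couplings. Among nondegenerate families only type (S) has it. ∎

*Proof of Corollary 2.* An enlargement of a family of type (C) would have $m\ge4$, and hence a Riemann invariant. That function would also be a Riemann invariant of the original family, which is impossible.

For a smooth cubic fourfold, the variety of lines is smooth and connected of dimension four, and its generic line is of the first type [8, 13]. By generic smoothness, the lines through a generic point form a smooth complete intersection of a quadric and a cubic in $\mathbb P^3$. This curve is connected and lies in no plane. So $\Gamma_w$ is nonplanar and the family has type (C).

The lines of any open piece of a cubic family fill an open part of the cubic, so they determine it. Conversely, a projective equivalence of cubics identifies their lines, and by (4) it identifies the symplectic forms up to a constant. ∎

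## 8. Example

Consider the periodic Toda lattice of three particles with $p_1+p_2+p_3=0$. Put $U_1=e^{x_2-x_3}$, $U_2=e^{x_3-x_1}$, $U_3=e^{x_1-x_2}$, and

$$H_1=\tfrac12\sum p_a^2+\sum\alpha_aU_a,\qquad H_2=-p_1p_2p_3+\sum\alpha_aU_ap_a .$$

The line $\ell_x$ is given by

$$y_0=\tfrac12s_1\sum p_a^2-s_2\,p_1p_2p_3,\qquad y_a=U_a(s_1+s_2p_a).$$

Since $U_1U_2U_3=1$, it lies on the cubic

$$y_1y_2y_3+y_0s_2^2-s_1^3=0,$$

and it is generically of the first type.

At $s=(1,0)$, the curve $\Gamma_w$ is obtained by fixing the positions and $\sum p_a^2$. On this conic the functions $1,p_1,p_2,p_1p_2p_3$ are linearly independent, so $\Gamma_w$ is nonplanar.

The Toda family is therefore of type (C). It does not reduce to the seed class. It admits no fourth linear coupling constant, whatever dependence on the momenta is allowed. All its Stäckel transforms come from linear changes of coordinates in this one cubic.

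For comparison, take the orbit $\gamma^2=1$, $J\cdot\gamma=0$ in $e(3)^*$ and the Lagrange-type family

$$H_1=\beta\cdot J,\qquad H_2=\beta\cdot\gamma+\sum_k\alpha_kg_k(J^2).$$

It is of type (Q), with $u=J^2$, $z=(J,1)$ and $z'=(\gamma,0)$. The functions $g_k$ are arbitrary. Thus no number of coupling constants forces a reduction to the seed class, and the Riemann invariant in Proposition 2 cannot be replaced by separability.
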